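# Infinitely many bound states and a universal halo of repulsive bosons near zero energy threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $N$ bosons in $\mathbb R^3$ that are attracted by a fixed short-range well $\lambda U$ and repel each other through a fixed short-range potential $V\ge0$ with scattering length $a$. The repulsion is bounded but may be arbitrarily strong. We prove that if $\lambda$ lies slightly above the value at which the well starts to bind one particle, then the well binds any number of particles. The separation energies obey the universal law $E_{N-1}-E_N\sim(8aN\ln N)^{-2}$, which does not depend on the well. The ground states spread and condense completely in a universal orbital, and the angular probability distribution has an explicit limit. No potential is scaled with $N$. The result establishes the "trapping collapse" predicted by Chen, Prokof'ev and Svistunov.

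## 1. Introduction

Let $N$ identical bosons move in the field of a fixed core, with the Hamiltonian
$$
H_N=\sum_{i=1}^N\bigl(-\Delta_i-\lambda U(x_i)\bigr)+\sum_{i<j}V(x_i-x_j). \tag{1}
$$
Here $U,V\ge0$ have finite range; the precise requirements are listed in Sec. 2. We write $E_N=\inf\sigma(H_N)$, $E_0=0$, and call $\omega_N:=E_{N-1}-E_N$ the separation energy. The $N$-particle system is bound if $\omega_N>0$. Let $\lambda_{cr}$ be the coupling constant at which a single particle becomes bound.

For $\lambda$ slightly above $\lambda_{cr}$ one particle forms a halo. Its wave function lies mostly outside the well and is close to
$$
\phi_k(x):=\sqrt{\frac k{2\pi}}\;\frac{e^{-k|x|}}{|x|}, \tag{2}
$$
where $-k^2$ is the energy, see [1, Theorem 1]. Gridnev [1] showed that three particles with one resonant pair also form a universal halo, and he computed its angular probability distribution. Without resonant subsystems such spreading is ruled out, under suitable hypotheses, in [2]. The Efimov effect [3] and its recent four-particle analogue in the plane [4] give infinitely many spreading states. In all these results the number of particles is fixed. We ask how many particles a halo can hold, and whether it remains universal when this number grows.

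One might expect that the repulsion eventually fills the well. The main result of this paper (Theorem 2) says that it never does. For every $\lambda$ in an interval $(\lambda_{cr},\lambda_1)$ we have $\omega_N>0$ for **all** $N$, and
$$
\omega_N=\frac{1+o(1)}{(8aN\ln N)^2}\qquad(N\to\infty), \tag{3}
$$
where $a$ is the scattering length of $V$. Thus one resonance generates an infinite sequence of bound states, one for each particle number. Their energies converge to a finite limit at a universal rate. Almost all particles occupy the orbital (2) with $k=\sqrt{\omega_N}$ (Theorem 3).

The closest earlier work is that of Chen, Prokof'ev and Svistunov [5]. From the Gross–Pitaevskii equation and path-integral simulations they predicted that a short-range well can hold infinitely many repulsive bosons, and they called this trapping collapse. The mean-field mechanism, a density tail of infinite mass, is theirs. The logarithmic asymptotics of the underlying equation $\Delta u=u^3$ goes back to Véron [6]. We know of no earlier proof for the Schrödinger operator. The standard derivations of Gross–Pitaevskii theory [7] scale the potentials with $N$ and control the energy to leading order. In (1) the total energy is of order one, while the quantity to be computed is of order $(N\ln N)^{-2}$. For comparison, an atomic nucleus binds only finitely many electrons [8]. For bosons without a core, Seiringer [9] proved that a negative scattering length produces some bound state, and he asked whether it produces infinitely many.

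The proof follows the ground state outward through all length scales. It uses the Hoffmann-Ostenhof inequality [10], a multiplier of Benguria–Lieb type [8] with Keller–Osserman absorption [11], the cell method of [7], and the double commutator familiar from Bogoliubov's inequality [12]. The main new step is to apply the double commutator on every scale. It shows that a highly occupied halo cannot end unless one more particle can be bound.

Sec. 2 treats a fixed number of particles, which provides the starting point. Sec. 3 contains the main results and their proofs, followed by a short heuristic derivation of (3). Sec. 4 discusses applications.

## 2. The Few-Particle Case

We impose the following requirements. Any finite range can be reduced to $1$ by scaling.

**R1.** $U\ge0$ is bounded, vanishes for $|x|>1$, and is not zero almost everywhere.

**R2.** $V\ge0$ is bounded and radial, vanishes for $|x|>1$, and $V\ge v_0>0$ for $|x|\le d$, with some $d>0$.

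Let $f$ be the solution of $-2\Delta f+Vf=0$ that tends to $1$ at infinity. Then $0<f\le1$, $f=1-a/|x|$ for $|x|\ge1$, and $\int Vf=8\pi a>0$.

By the HVZ theorem [13] the essential spectrum of $H_N$ starts at $E_{N-1}$, so $\omega_N\ge0$. If $\omega_N>0$, there is a unique positive normalized ground state $\psi_N$. The bottom of the spectrum is the same with or without Bose symmetry.

We always take $\lambda\le\lambda_{cr}+1$. The symbols $\lesssim$, $\asymp$, $c$, $C$ refer to constants that depend only on $U$ and $V$, unless stated otherwise.

For $\lambda$ slightly above $\lambda_{cr}$ the operator $H_1$ has exactly one negative eigenvalue $-\kappa^2$, and $\kappa\to0$ as $\lambda\downarrow\lambda_{cr}$ [14]. Its normalized eigenfunction satisfies $\varphi=\lambda(-\Delta+\kappa^2)^{-1}U\varphi$. This equation and Harnack's inequality give
$$
\varphi(x)\asymp\sqrt\kappa\,\frac{e^{-\kappa|x|}}{1+|x|}. \tag{4}
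$$

The next statement is elementary and is presumably known.

**Theorem 1.** *For each fixed $k$ one has $E_k=-k\kappa^2(1+o(1))$ as $\lambda\downarrow\lambda_{cr}$.*

*Proof.* Since $V\ge0$, we have $E_k\ge-k\kappa^2$. For the upper bound fix $R>10$ and take the trial function $J\prod_i\varphi(x_i)$, where
$$
J=\prod_{i<j}\theta(|x_i-x_j|)\,\vartheta(|x_i|+|x_j|),\qquad \vartheta(s)=\min\Bigl\{1,\frac{\ln_+(s/R)}{\ln R}\Bigr\},
$$
and $\theta$ rises linearly from $0$ on $[0,1]$ to $1$ on $[2,\infty)$. By (4) its norm tends to $1$. The pair interaction vanishes on its support. Hence its energy is $-k\kappa^2$ times the squared norm, plus
$$
\int|\nabla J|^2\prod_i\varphi(x_i)^2\le C_k\kappa^2\Bigl(\int_{|x|>R/4}\frac{dx}{|x|^4}+\frac1{\ln^2R}\int_{R<|x|+|y|<R^2}\frac{dx\,dy}{|x|^2|y|^2(|x|+|y|)^2}\Bigr).
$$
The right side is at most $C_k\kappa^2/\ln R$. Let $\kappa\to0$ and then $R\to\infty$. ∎

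## 3. The Many-Particle Case

**Theorem 2.** *Suppose R1 and R2 hold. There is $\lambda_1>\lambda_{cr}$ such that for every $\lambda\in(\lambda_{cr},\lambda_1)$:*

*(i) $\omega_N>0$ for all $N\ge1$.*

*(ii) The law (3) holds. Consequently $E_\infty=\lim E_N$ is finite and $E_N-E_\infty\sim(64a^2N\ln^2N)^{-1}$.*

**Theorem 3.** *Let $\lambda\in(\lambda_{cr},\lambda_1)$ and $k_N=\sqrt{\omega_N}$. The expected fraction of particles of $\psi_N$ in the orbital $\phi_{k_N}$ tends to $1$ as $N\to\infty$.*

These theorems have a consequence of the type found in [1]. Let $p_N(x,y)$ be the joint probability density of two of the bosons. Put $\varrho=(|x|^2+|y|^2)^{1/2}$ and $\theta=\arctan(|y|/|x|)$, and define
$$
\mathcal D_N(\theta,\hat x,\hat y)=\cos^2\theta\,\sin^2\theta\int_0^\infty\varrho^5p_N\,d\varrho .
$$

**Theorem 4.** *For $\lambda\in(\lambda_{cr},\lambda_1)$ one has $\mathcal D_N\to\bigl[16\pi^2(1+\sin2\theta)\bigr]^{-1}$ in $L^1(d\theta\,d\Omega_x\,d\Omega_y)$.*

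*Proof.* By Theorem 3 the probability that both particles occupy $\phi_{k_N}$ tends to $1$. Hence the normalized two-particle density matrix differs by $o(1)$ in trace norm from the projection onto $\phi_{k_N}\otimes\phi_{k_N}$. This gives $\|p_N-\phi_{k_N}^2\otimes\phi_{k_N}^2\|_1\to0$. For the product density the $\varrho$-integral yields $[16\pi^2(\cos\theta+\sin\theta)^2]^{-1}$. ∎

*Remark.* The number $\lambda_1$ depends on $U$ and $V$, and the convergence in (3) is not claimed to be uniform in $\lambda$. Hard cores, a core of finite mass and wells far from threshold are not covered.

We now fix the notation for the proofs. Take $N\ge2$ with $\omega_N>0$. Write $\psi=\psi_N$, and let $\langle\cdot\rangle$ be the expectation in $\psi$. Let $b(g)$ and $b^*(g)$ be the annihilation and creation operators, and set
$$
A(x):=\sqrt N\,\psi(x,\cdot)\in L^2(\mathbb R^{3N-3}),\qquad \rho(x):=\|A(x)\|^2 .
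$$
Thus $b(g)\psi=\int gA$ for real $g$. Choose a number $\mu\in[0,\omega_N]$ and put
$$
\nu:=\max\{\omega_{N+1}-\mu,0\},\qquad K:=H_{N-1}-E_N-\mu\ge0,\qquad V_x:=\sum_jV(x-x_j).
$$
We write $K[\cdot]$ for the quadratic form of $K$. For $|x|>1$ the Schrödinger equation reads $\Delta A=(\mu+K+V_x)A$. Hence, for $g\in C_c^\infty(\{|x|>1\})$,
$$
b(\Delta g)\psi=(\mu+K)\,b(g)\psi+W(g),\qquad W(g):=\int g(x)V_xA(x)\,dx. \tag{5}
$$
Finally, $n_r$ is the number of particles in the shell $S_r=\{r\le|x|<2r\}$, and $m(r):=\langle n_r\rangle$.

The first lemma says that the halo is dilute with overwhelming probability.

**Lemma 1.** *For $r\ge3$ and integers $1\le k\le1+\ln^2r$ one has $\langle n_r^k\rangle^{1/k}\lesssim r/\ln r$. The expected number of particles in $|x|\le6$ is at most $C$.*

*Proof.* For a real function $\Phi$ of $N$ particles define
$$
e_i(\Phi)=|x_i|^{-2}\bigl|\nabla_i(|x_i|\Phi)\bigr|^2+\sum_{j\ne i}V(x_i-x_j)\Phi^2 .
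$$
Partition $\mathbb R^3$ into $[-1,1]^3$, to which we assign $s=1$, and the cubes of side $s=1,2,4,\dots$ that fill $\{s\le|x|_\infty\le2s\}$. If $n_Q$ is the number of particles in such a cube $Q$, then
$$
\sum_i\int1_Q(x_i)\,e_i(\Phi)\ge s^{-3}\int\bigl(cn_Q^2-Cn_Q\bigr)\Phi^2. \tag{6}
$$

To prove (6), fix the set of particles in $Q$, and let $n$ be their number. Cutting $Q$ into pieces of diameter at most $d$ shows that the potential alone is at least $v_0(cn^2/s^3-n)$. This settles the central cube and the case $n\ge Cs^3$. For $2\le n\le Cs^3$ cut $Q$ into $\lfloor(n/2)^{1/3}\rfloor^3$ equal cubes $q$, of side $\ell\ge c$. At least $n/2$ particles share their cube with another one. For such a particle $i$, with $x_j\in q$ and all other particles fixed, the Sobolev–Poincaré inequality gives
$$
\ell^{-3}\int_q\chi^2\lesssim\int_q|\nabla\chi|^2+\int_{q\cap B(x_j,d)}\chi^2,\qquad \chi=|x_i|\Phi .
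$$
Since $|x_i|\asymp s$ on $Q$ and $\ell^{-3}\asymp n/s^3$, summation over $i$ proves (6).

Next let $F>0$ be a bounded Lipschitz function with $|\nabla F|\le r^{-5/4}F$, and put $\Phi=F\psi$. With $L=\ln r$ define
$$
w(s)=\frac{r(1+s)}{r+1+s}\,p(s),\qquad p(s)=\frac{\ln^2(2+s)}{L^2}\Bigl(1+\frac s{rL}\Bigr)^{-5},\qquad w_i=w(|x_i|).
$$
The eigenvalue equation gives
$$
\bigl(\sqrt{w_i}\,\Phi,(H_N-E_N)\sqrt{w_i}\,\Phi\bigr)=\int|\nabla(\sqrt{w_i}F)|^2\psi^2 .
$$
On the left we use $H_{N-1}\ge E_N$ for the particles other than $i$. An integration by parts in $|x_i|$ then yields
$$
\int\Bigl(w_ie_i(\Phi)-\tfrac12w_i''\Phi^2\Bigr)\le\int\Bigl(\lambda U(x_i)w_i+r^{-5/4}|w_i'|+r^{-5/2}w_i\Bigr)\Phi^2. \tag{7}
$$
Set
$$
\epsilon(s)=\frac1{\ln(2+s)}+\min\Bigl\{\frac{1+s}{rL},1\Bigr\}+\frac{1+s}{r^{5/4}}+\frac{(1+s)^2}{r^{5/2}}.
$$
Then $-\frac12w''=r^2p/(r+1+s)^3+O(w\epsilon/(1+s)^2)$, and the bracket on the right of (7) is also $O(w\epsilon/(1+s)^2)$.

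Sum (7) over $i$. The weight $w$ is comparable to a constant on each cube. By (6) the $O$-terms in a cube of side $s$ are absorbed, up to an error $Cw(s)\epsilon(s)^2\|\Phi\|^2/s$. The sum of $w\epsilon^2/s$ over dyadic $s$ is $O(1/L)$, because $w(s)/s\lesssim\min\{1,r/s\}\,p(s)$. Therefore
$$
\sum_i\int\frac{r^2p(|x_i|)}{(r+1+|x_i|)^3}\,\Phi^2\lesssim\frac{\|\Phi\|^2}{L}.
$$
Taking $r=3$ and $F=1$ gives the last claim of the lemma.

Now let $\hat n=\sum_i\chi(x_i/r)^2$, where $\chi$ is smooth, equals $1$ on $S_1$, and is supported in $\frac12\le|x|\le4$. We have shown that $\langle\hat nF^2\rangle\lesssim(r/L)\langle F^2\rangle$. Since $|\nabla\hat n|^2\lesssim\hat n/r^2$, the function $F^2=(M_0+\hat n)^j$ is admissible for $0\le j\le k$ if $M_0=Ck^2\sqrt r$. As $M_0\lesssim r/L$, induction on $j$ completes the proof. ∎

By Markov's inequality, the event $n_r>C_0r/\ln r$ contributes $O(r^{-q})$, for every $q$, to each fixed moment of $n_r$. We use this as follows.

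**(T)** Suppose that a vector is obtained from $\psi$ by a bounded number of operators $b(h)$ and $\sum_ih(x_i)$, where the functions $h$ are bounded by powers of $r$ and supported in $\sqrt r\le|x|\le r^2$. In estimates of such a vector each $n_s$ with $\sqrt r\le s\le r^2$ may be replaced by $C_0s/\ln s$, with an error $O(r^{-100})$. The same holds for such operators applied to $A(y)$, when the squared norm is integrated over this region.

This follows from Hölder's inequality, since $b^*(h)b(h)$ is at most $\|h\|^2$ times the number of particles in the support of $h$.

**Lemma 2.** *Let $P(s)=s^2\int_{S^2}\rho(s\omega)\,d\omega$. Then $e^{2\sqrt\mu s}P(s)$ is nonincreasing for $s>1$. In particular $m(s)/s$ is nonincreasing. Moreover $\rho(x)\lesssim|x|^{-2}$ for $|x|\ge6$, and for $r\ge2$*
$$
\int_{S_r}\Bigl(\|\nabla A\|^2+K[A]+(A,V_xA)\Bigr)dx\lesssim\frac{m(r/2)}{r^2}. \tag{8}
$$

*Proof.* For $|x|>1$ we have
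$$
\tfrac12\Delta\rho=\|\nabla A\|^2+\mu\rho+K[A]+(A,V_xA).
$$
Thus $\rho$ is subharmonic, and the mean value inequality together with Lemma 1 bounds it. The same equation gives
$$
\tfrac12P''\ge\int_{S^2}\|\partial_s(sA)\|^2d\omega+\mu P,
$$
so $y=\sqrt P$ satisfies $y''\ge\mu y$. If $y'+\sqrt\mu\,y$ were positive at one point, it would not decrease afterwards, contradicting $y\in L^2$. This proves the monotonicity. Testing the first identity with a cutoff function gives (8). ∎

Lemmas 1 and 2 with $\mu=\omega_N$ imply $N\lesssim1+\omega_N^{-1/2}$. In particular $\omega_N\lesssim N^{-2}$ for large $N$.

The next lemma is the only place where the $(N+1)$-particle system enters.

**Lemma 3.** *For real $g\in C_c^\infty(\{|x|>10\})$,*
$$
K[b(g)\psi]\lesssim\|\nabla g\|^2+(\mu+\nu)\|g\|^2+\nu\|b(g)\psi\|^2 .
$$

*Proof.* On Fock space let $\hat H=H-E_N+\mu(\mathcal N-N)$, where $\mathcal N$ is the number operator. Then $\hat H\psi=0$. On $N-1$ particles $\hat H=K$, and on $N+1$ particles $\hat H\ge-\nu$. With $b=b(g)$ we have
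$$
K[b\psi]+(b^*\psi,\hat Hb^*\psi)=\bigl\langle[b,[\hat H,b^*]]\bigr\rangle .
$$
The right side equals
$$
\|\nabla g\|^2+\mu\|g\|^2+\iint V(x-y)\Bigl(g(x)^2\rho(y)+g(x)g(y)\,(A(x),A(y))\Bigr)dx\,dy .
$$
The double integral is at most $2\int(V*\rho)g^2$. By Lemma 2 and Hardy's inequality this is $O(\|\nabla g\|^2)$. Finally, $\|b^*\psi\|^2=\|b\psi\|^2+\|g\|^2$. ∎

For $\nu=0$ this bound does not grow with the occupation of $g$. As a result, wherever the occupation is large, $A$ is close to a fixed vector times
$$
G(x):=\frac{e^{-\sqrt\mu|x|}}{4\pi|x|}.
$$

**Lemma 4.** *There is an absolute constant $p$ with the following property. Let $\beta\ge2$, $\Lambda\ge10\beta$, $r\ge\Lambda^{10}$ and $(\mu+\nu)r^2\le2$. Suppose that*
$$
m(s)\le M\max\{(r/s)^{1/2},\,s/r\}\qquad\text{for all }s\ge1. \tag{9}
$$
*Then there is a vector $\Xi$ such that*
$$
\|A-G\,\Xi\|_{L^2(r/\beta\le|x|\le\beta r)}\le C_\beta\Bigl[\Lambda^{-1/4}\sqrt M+\Lambda^p\Bigl(1+\frac M{\ln r}+\nu r^2M\Bigr)^{1/2}\Bigr].
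$$

*Proof.* By Lemma 1 we may assume $M\lesssim r$. Let $j_\sigma$ be a smooth radial mollifier of width $\sigma=r/\Lambda^2$, and put $A_\sigma=j_\sigma*A$. For $r/(2\Lambda)\le|x|\le2\Lambda r$ let $g=j_\sigma(x-\cdot)$ and
$$
\zeta(x):=(-\Delta+\mu)A_\sigma(x)=b\bigl((-\Delta+\mu)g\bigr)\psi .
$$
By (5),
$$
\|\zeta\|^2\le K[\zeta]^{1/2}K[b(g)\psi]^{1/2}+|(\zeta,W(g))| .
$$
Lemma 3 bounds the first term by $C\sigma^{-7}(1+\nu r^2M)$. For the second, the Schwarz inequality gives
$$
|(\zeta,W(g))|^2\le\Bigl(\zeta,\int g(y)^2V_y\,dy\;\zeta\Bigr)\int_{\operatorname{supp}g}(A,V_yA)\,dy .
$$
By (T) the first factor is at most $C\sigma^{-6}\bigl(\Lambda r\|\zeta\|^2/\ln r+r^{-100}\bigr)$. By (8) and (9) the second is at most $C\Lambda^3M/r^2$. Hence
$$
\|\zeta(x)\|\lesssim\Lambda^{p-2}\,r^{-7/2}\Bigl(1+\frac M{\ln r}+\nu r^2M\Bigr)^{1/2}
$$
with a suitable absolute $p$.

Let $\chi$ be a smooth cutoff, equal to $1$ for $r/\Lambda\le|x|\le\Lambda r$ and supported in $r/(2\Lambda)\le|x|\le2\Lambda r$. Then
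$$
\chi A_\sigma=G*\bigl(\chi\zeta-2\nabla\chi\cdot\nabla A_\sigma-(\Delta\chi)A_\sigma\bigr).
$$
The term $G*(\chi\zeta)$ produces the second error in the lemma. The other sources lie in two shells, of radii about $r/\Lambda$ and $\Lambda r$. By (8) and (9) their $L^1$ norms are $O(\Lambda^{3/4}\sqrt{M/r})$ and $O(\sqrt{M/r})$, respectively.

Let $x$ belong to the annulus in the lemma. For $y$ in the inner shell, $G(x-y)=G(x)+O_\beta(1/(\Lambda r))$. For $y$ in the outer shell, $G(x-y)=O(1/(\Lambda r))$. Define $\Xi$ as the integral of the inner source. The remainders then have $L^2$ norm $O_\beta(\Lambda^{-1/4}\sqrt M)$. Finally, (8) shows that $A-A_\sigma$ has $L^2$ norm $O_\beta(\Lambda^{-2}\sqrt M)$ on the annulus. ∎

**Lemma 5.** *There are $k_0$ and $\lambda_1>\lambda_{cr}$ such that for $\lambda\in(\lambda_{cr},\lambda_1)$ the following holds. The energies $\omega_1,\dots,\omega_{k_0}$ are positive. If $N\ge k_0$, $\omega_N>0$ and $\nu=0$, then there is a dyadic $r_0\lesssim\kappa^{-2}$ with $m(r_0)\ge1$ such that*
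$$
m(2r)\ge1.8\,m(r),\qquad m(s)\le(r/s)^{1/2}m(r)\quad(s\le r\text{ dyadic}) \tag{10}
$$
*for every dyadic $r\ge r_0$ with $\sqrt\mu\,r\le1/100$.*

*Proof.* Suppose that the second inequality in (10) holds at $r$. By Lemma 2, (9) holds with $M=4m(r)$. Apply Lemma 4 with $\beta=4$. Choose first $\Lambda$, and then $K_*$ and $R_*$, so large that the error is at most $10^{-3}\sqrt{m(r)}$ whenever $m(r)\ge K_*\ge1$ and $r\ge R_*$. Since
$$
\int_{S_{2r}}G^2\ge2e^{-6\sqrt\mu r}\int_{S_r}G^2\ge1.88\int_{S_r}G^2,
$$
we obtain the first inequality in (10). The second then holds at $2r$. So it suffices to find one scale $r_0\ge R_*$ at which $m(r_0)\ge K_*$ and the second inequality holds.

For a given $k_0$, Theorem 1 provides $\lambda_1$ such that $\omega_1,\dots,\omega_{k_0}>0$ and $E_{k_0}\le-k_0\kappa^2/2$. Since $V\ge0$, we have $H_N\ge-\kappa^2b^*(\varphi)b(\varphi)$. Therefore $\|b(\varphi)\psi\|^2\ge k_0/2$ for all $N\ge k_0$. By (4) and Lemma 1,
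$$
\sqrt{k_0}\lesssim1+\sum_{s\text{ dyadic}}(\kappa s)^{1/2}e^{-\kappa s}\sqrt{m(s)} .
$$
Let $\varpi(y)=\min\{y^{1/2},y^{-2}\}$, and let $r_0$ maximize $m(s)\varpi(\kappa s)$ over dyadic $s\ge1$. The last inequality shows that the maximum is at least $ck_0$, if $k_0$ is large.

Thus $m(r_0)\ge ck_0$. Since $m(s)\lesssim s$, we also get $k_0\lesssim r_0\lesssim\kappa^{-2}$. The function $\varpi(y)/\sqrt y$ is nonincreasing, so maximality gives the second inequality in (10) at $r_0$. It remains to take $k_0$ large enough. ∎

*Proof of Theorem 2(i).* Suppose that $N$ is the smallest integer with $\omega_{N+1}=0$. Then $N\ge k_0$ and $\omega_N>0$. The choice $\mu=0$ gives $\nu=0$. By Lemma 5, $m(2^jr_0)\ge1.8^j$ for all $j$. This contradicts $m\le N$. ∎

From now on $\lambda\in(\lambda_{cr},\lambda_1)$ is fixed, $\mu>0$, and constants may depend on $\lambda$. We write
$$
r_\mu=\mu^{-1/2},\qquad T=\ln r_\mu,\qquad \phi=\phi_{\sqrt\mu}.
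$$
Since $\mu\le\omega_N$, we have $T\to\infty$ as $N\to\infty$.

**Lemma 6.** *If $N\to\infty$ and $\nu/\mu\to0$, then $N\lesssim r_\mu/T$ and*
$$
\int\|A(x)-\phi(x)\,b(\phi)\psi\|^2dx=N-\|b(\phi)\psi\|^2=o(r_\mu/T).
$$

*Proof.* By Lemma 1, (9) holds at $r=r_\mu$ with $M=Cr_\mu/T$. By Lemmas 1 and 2 the total mass of $\rho$ is $O(M)$, and its mass outside $r_\mu/\beta\le|x|\le\beta r_\mu$ is $O(M/\beta)$. Apply Lemma 4, and let first $N\to\infty$ and then $\Lambda\to\infty$. On this annulus $A-G\Xi$ has squared norm $o(M)$. It follows that $G\Xi$ has squared norm $O(M)$ on the annulus, and hence $O(M/\beta)$ outside it. Let $\beta\to\infty$, and note that $\phi\,b(\phi)\psi$ is the best approximation to $A$ of the form $G\Xi$. ∎

To prove (3) we must compute how the amplitude of $A$ changes from one scale to the next. Until further notice we assume $\nu=0$, that is, $\omega_{N+1}\le\mu\le\omega_N$. We write $t=\ln r$. The letter $\gamma$ denotes a small positive constant that may decrease from line to line.

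Fix $\mathsf k\in C_c^\infty((1,2))$ with $\mathsf k\ge0$ and $\int\mathsf k=1$, and define
$$
g_r(x)=\frac{\mathsf k(|x|/r)}{4\pi r|x|},\qquad b_r=b(g_r),\qquad \xi_r=b_r\psi .
$$
Then $\int g_r/|x|=1$ and $\|g_r\|^2=C/r$. By (T), $b_r$ acts on the vectors below with norm $O(t^{-1/2})$.

Let $r_1$ be a large constant and $\eta_0$ a small one. For $r_1\le r\le\eta_0r_\mu$, Lemmas 2 and 5 give $m(r)\gtrsim r^{4/5}$ and (9) with $M=Cm(r)$. Apply Lemma 4 with $\Lambda$ a small power of $t$, and integrate against $g_r$ to identify $\Xi$. We obtain
$$
\bigl\|A-\xi_r/|x|\bigr\|_{L^2(r/16\le|x|\le16r)}\lesssim\Bigl(t^{-\gamma}+\frac r{r_\mu}\Bigr)\sqrt{m(r)},\qquad m(r)\asymp r\|\xi_r\|^2 . \tag{11}
$$
In particular,
$$
\|\xi_s-\xi_r\|\lesssim\Bigl(t^{-\gamma}+\frac r{r_\mu}\Bigr)\|\xi_r\|\qquad(r\le s\le2r). \tag{12}
$$

The scattering length enters through the next lemma.

**Lemma 7.** *Let $r_1\le r\le r_\mu/t$. Let $g\in C_c^\infty(\{r/2<|x|<4r\})$ be real, with $|\nabla^jg|\lesssim r^{-j}$ for $j\le3$. Then*
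$$
Z:=b(\Delta g)\psi-8\pi a\sum_j\frac{g(x_j)}{|x_j|}\,\xi_r\qquad\text{satisfies}\qquad\|Z\|\lesssim t^{-1-\gamma}\|\xi_r\| .
$$

*Proof.* Put $\delta=1/t$ and $m=m(r)$. Let $\hat n$ be a smooth particle count, as in Lemma 1, whose weight equals $1$ on $r/8\le|x|\le16r$. Let $\Xi$ be any real vector in the form domain of $K$ that is supported in $\{\hat n\le C_1\delta r\}$, and set
$$
\|\Xi\|_*=\|\Xi\|+rK[\Xi]^{1/2}.
$$
By Theorem 2(i) the ground state $\Omega=\psi_{N-1}$ exists. With $D=\nabla-\nabla\Omega/\Omega$ we have $K[\Xi]=\|D\Xi\|^2+(\omega_N-\mu)\|\Xi\|^2$.

Let $\chi_j=\chi(x_j)$, where the smooth cutoff $\chi$ equals $1$ on $r/4\le|x|\le8r$ and is supported in $r/8\le|x|\le16r$. Since $V\ge0$ and $H_{N-2}\ge E_{N-1}$,
$$
\sum_j\|\nabla_j(\chi_j\Xi)\|^2\le\sum_j\|D(\chi_j\Xi)\|^2\lesssim\frac\delta r\,\|\Xi\|_*^2 . \tag{13}
$$

Let $\ell=\varepsilon r$, where $\varepsilon$ is a small negative power of $t$ to be chosen. Put $\eta(x)=(1-f(x))\theta(x/\ell)$, where $\theta$ is smooth and radial, equals $1$ for $|x|\le\frac12$ and vanishes for $|x|\ge1$. Then
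$$
-2\Delta\eta+V\eta=V-8\pi a\,\sigma_\ell,\qquad |\eta|\lesssim\frac1{1+|x|},\qquad\|\eta\|^2\lesssim\ell .
$$
Here $\sigma_\ell=\ell^{-3}\sigma(\cdot/\ell)$ with a fixed $\sigma\in C_c^\infty$, and $\int\sigma=1$ because $\int Vf=8\pi a$.

Write $\eta_j=\eta(x-x_j)$ and $J=\sum_j\eta_j$. Test the equation for $A$ with $g(x)J\Xi$, and integrate by parts in $x$ and in each $x_j$. The result is
$$
\int g\,\Bigl(\Xi,\sum_j(V-8\pi a\sigma_\ell)(x-x_j)A\Bigr)dx=-R_1-R_2-R_3-R_4,
$$
where
$$
\begin{aligned}
R_1&=\int\bigl(J\Xi,\;2\nabla g\cdot\nabla A+(\Delta g)A\bigr)\,dx,\\
R_2&=\int g\,\bigl[(JD\Xi,DA)+\omega_N(J\Xi,A)\bigr]\,dx,\\
R_3&=-\sum_j\int\bigl(\eta_j(2\nabla_j\Xi-D_j\Xi),\;\nabla_x(gA)\bigr)\,dx,\\
R_4&=\int g\sum_{j\ne k}\bigl(\eta_jV(x-x_k)\Xi,\;A\bigr)\,dx .
\end{aligned}
$$

On the support of $\Xi$ only $O(\delta r)$ indices contribute. Thus the $L^2(dx)$ norm of $J$ on $\operatorname{supp}g$ is $O(\delta r\sqrt\ell)$. The Schwarz inequality, (8), (13) and $\mu r^2\le1$ give
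$$
|R_1|+|R_2|+|R_3|\lesssim\delta\sqrt\varepsilon\,\sqrt{m/r}\;\|\Xi\|_* .
$$
For $R_4$ use the Schwarz inequality with the weight $V(x-x_k)$, and note that $|\eta_j|\lesssim|x_j-x_k|^{-1}$ when $|x-x_k|\le1$. By (8), Hardy's inequality in $x_j$, and (13),
$$
|R_4|^2\lesssim\frac m{r^2}\,\delta r\sum_{j\ne k}\Bigl\|\frac{\chi_j\chi_k\Xi}{|x_j-x_k|}\Bigr\|^2\lesssim\frac m{r^2}(\delta r)^2\,\frac\delta r\,\|\Xi\|_*^2=\delta^3\,\frac mr\,\|\Xi\|_*^2 .
$$

In the term containing $\sigma_\ell$ we replace $A$ by $\xi_r/|x|$. By (11) and $\|\sigma_\ell\|\lesssim\ell^{-3/2}$, this costs $C\delta\varepsilon^{-3/2}t^{-\gamma}\sqrt{m/r}\,\|\Xi\|$. We then replace $\sigma_\ell*(g/|x|)$ by $g/|x|$, which costs $C\delta\varepsilon\|\xi_r\|\|\Xi\|$. Choose $\varepsilon=t^{-\gamma/2}$ and decrease $\gamma$. This proves
$$
\Bigl|\Bigl(\Xi,\;W(g)-8\pi a\sum_j\frac{g(x_j)}{|x_j|}\xi_r\Bigr)\Bigr|\lesssim t^{-1-\gamma}\|\xi_r\|\,\|\Xi\|_* .
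$$
The other terms in (5) obey the same bound. Indeed, $\mu\|b(g)\psi\|\lesssim\mu r^2\|\xi_r\|\le t^{-2}\|\xi_r\|$. By Lemma 3 the form of $K$ between $\Xi$ and $b(g)\psi$ is $O(r^{-1/2}\|\Xi\|_*)$, and $r^{-1/2}\lesssim r^{-2/5}\|\xi_r\|$. Hence
$$
|(\Xi,Z)|\lesssim t^{-1-\gamma}\|\xi_r\|\,\|\Xi\|_* . \tag{14}
$$

Take $\Xi=\Theta^2Z$, where $\Theta$ is a smooth function of $\hat n/(\delta r)$ that falls from $1$ to $0$ on $[C_1/2,C_1]$. For $C_1$ large, $\|(1-\Theta)Z\|=O(r^{-100})$ by (T). Both $\Theta^2$ and $\Theta^2\sum_jg(x_j)/|x_j|$ are bounded, with gradients $O(r^{-1}(\delta r)^{-1/2})$. The Leibniz rule for $D$, Lemma 3 and $m\lesssim\delta r$ therefore give $rK[\Xi]^{1/2}\lesssim r^{-1/2}$. Now (14) reads
$$
\|\Theta Z\|^2\lesssim t^{-1-\gamma}\|\xi_r\|\bigl(\|\Theta Z\|+r^{-1/2}\bigr),
$$
and the lemma follows. ∎

Define $M_j(t)=\|b_r^j\psi\|^2$ with $r=e^t$, and let a dot denote $d/dt$. Put
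$$
\alpha=16\pi a,\qquad t_1=\ln r_1,\qquad T'=T-4\ln T .
$$
By (T) and (11), $M_j\lesssim t^{1-j}M_1$ for $j=2,3$, and $r^{-1/5}\lesssim M_1\lesssim1/t$.

**Lemma 8.** *For $t_1\le t\le T'$,*
$$
\dot M_1=-\alpha M_2+O(t^{-1-\gamma}M_1),\qquad \dot M_2=-2\alpha M_3+O(t^{-2-\gamma}M_1). \tag{15}
$$
*Moreover, $tM_1(t)\ge p_0$ on this interval, where $p_0>0$ does not depend on $N$ or $\mu$.*

*Proof.* Direct differentiation gives $\dot g_r=-\Delta u$, where
$$
u(x)=\frac1{4\pi|x|}\int_0^{|x|}\frac sr\,\mathsf k(s/r)\,ds .
$$
This function is nonnegative, vanishes for $|x|\le r$, and equals $Cr/|x|$ for $|x|\ge2r$. It satisfies $\int u/|x|^3=1$.

Let $\tilde u$ be $u$ with a smooth cutoff at radius $t^2r$. Then $\Delta(u-\tilde u)$ is supported in a shell of that radius, and Lemma 2 gives $\|b(\Delta(u-\tilde u))\psi\|\lesssim t^{-2}\|\xi_r\|$.

Split $\tilde u$ into dyadic pieces. The piece at radius $s$ is $r/s$ times a function allowed in Lemma 7. There are $O(\ln t)$ pieces, so (12) gives $\|\xi_s-\xi_r\|\lesssim t^{-\gamma}\|\xi_r\|$ for all of them, after decreasing $\gamma$. Summing Lemma 7 over the pieces and using (T), we get
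$$
\dot\xi_r=-8\pi a\,\hat C\xi_r+O(t^{-1-\gamma}\|\xi_r\|),\qquad \hat C=\sum_j\Gamma(x_j),\qquad\Gamma=\frac{\tilde u}{|x|} . \tag{16}
$$
Note that $\int\Gamma/|y|^2=1+O(t^{-2})$.

Annihilation operators commute. Hence, for $j=1,2$,
$$
\bigl(b_r^j\psi,\hat Cb_r^j\psi\bigr)=\int\Gamma(y)\,\|b_r^jA(y)\|^2dy=M_{j+1}+O(t^{-j-\gamma}M_1).
$$
In the last step we replaced $A(y)$ by $\xi_r/|y|$, using (11), (12) and (T). Now
$$
\dot M_1=2(\xi_r,\dot\xi_r),\qquad \dot M_2=4(b_r\xi_r,b_r\dot\xi_r).
$$
The commutator $[b_r,\hat C]=b(\Gamma g_r)$ contributes only $O(M_1/r)$. So (16) gives (15).

Put $q=M_2/M_1$. The Schwarz inequality gives $M_2^2\le M_1(M_3+\|g_r\|^2M_2)$. Together with (15) this implies
$$
\dot q\le-\alpha q^2+Ct^{-2-\gamma}.
$$
The bounded function $z=\alpha tq-1$ then satisfies $t\dot z\le-z+Ct^{-\gamma}$. Taking $\gamma<1$ and integrating, we find $z\le Ct^{-\gamma}$. Therefore
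$$
\frac d{dt}\ln(tM_1)=-\frac zt+O(t^{-1-\gamma})\ge-Ct^{-1-\gamma}.
$$
The right side is integrable, and $M_1(t_1)\gtrsim r_1^{-1/5}$. This proves the lower bound. ∎

*Proof of Theorem 2(ii).* Let $N\to\infty$ along a sequence with $\omega_{N+1}\le\mu\le\omega_N$. We first prove that
$$
8aN\sqrt\mu\,T\to1. \tag{17}
$$

Fix $\eta\le\eta_0$. There are $O(\ln T)$ dyadic scales between $e^{T'}$ and $\eta r_\mu$. By (12) the vectors $\xi_r$ at these two radii differ by a relative error $O(\eta)+o(1)$. Lemma 8 and (11) now give $N\ge m(\eta r_\mu)\gtrsim\eta r_\mu/T$. Together with Lemma 6 this shows that
$$
N\asymp r_\mu/T,\qquad\|b(\phi)\psi\|^2=N(1+o(1)).
$$

Put $c_\mu=(\sqrt\mu/2\pi)^{1/2}$, so that $c_\mu^2N\asymp1/T$. Integrate the approximation of Lemma 6 against $g_{\eta r_\mu}$, and then let $\eta\to0$. At $r=e^{T'}$ we obtain
$$
\xi_r=c_\mu b(\phi)\psi+o(T^{-1/2}).
$$
Apply $b_r$, commute it with $b(\phi)$, and use this relation once more. Here $c_\mu b(\phi)$ has norm at most $c_\mu\sqrt N$, and (T) also applies to $b(\phi)\psi$ because $N\le r^2$. The result is
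$$
b_r^2\psi=c_\mu^2b(\phi)^2\psi+o(1/T).
$$
The occupation of $\phi$ is at most $N$ and has mean $N(1+o(1))$. So $\|b(\phi)^2\psi\|^2=N^2(1+o(1))$, and
$$
M_1(T')=\frac{N\sqrt\mu}{2\pi}(1+o(1)),\qquad M_2(T')=M_1(T')^2+o(T^{-2}). \tag{18}
$$

Let $v(t)$ be the variance of $X=b_r^*b_r$, so that $v=M_2-M_1^2+\|g_r\|^2M_1$. We have $M_j=\langle X^j\rangle+O(1/r)$ and
$$
\langle X^3\rangle-\langle X\rangle\langle X^2\rangle=\bigl\langle(X-M_1)^2(X+M_1)\bigr\rangle .
$$
The operator $X$ commutes with $n_r$ and is at most $Cn_r/r$. By Lemma 1 the last expectation is therefore at most $Cv/t+O(r^{-100})$. So (15) implies
$$
|\dot v|\lesssim v/t+t^{-3-\gamma}.
$$

Fix $\varepsilon>0$. By (18) and Gronwall's inequality, $v=o(T^{-2})$ uniformly on $[\varepsilon T,T']$. Since $M_1\ge p_0/t$, the first equation in (15) gives
$$
\frac d{dt}\,\frac1{M_1}=\alpha+o(1)
$$
on this interval. At its left endpoint $0\le1/M_1\le\varepsilon T/p_0$. Letting $\varepsilon\to0$, we find $\alpha TM_1(T')\to1$. Combined with (18), this is (17).

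Relation (17) implies $T\sim\ln N$, and hence $\mu\sim h_N:=(8aN\ln N)^{-2}$.

Call $N$ regular if $\omega_{N+1}\le\omega_N$. We have proved that $\omega_N\sim h_N$ and $\omega_{N+1}\sim h_N$ along the regular integers. There are infinitely many of them, because $0<\omega_N\to0$. For an arbitrary large $N$, let $N_-$ be the largest regular integer below $N$, and let $N_+$ be the smallest regular integer not below $N$. Then $\omega_{N_-+1}\le\omega_N\le\omega_{N_+}$. Since $h_N$ decreases,
$$
(1-o(1))h_N\le(1-o(1))h_{N_-}\le\omega_N\le(1+o(1))h_{N_+}\le(1+o(1))h_N .
$$
This proves (3). Summation gives the asymptotics of $E_N-E_\infty$. ∎

*Proof of Theorem 3.* We drop the assumption $\nu=0$ and take $\mu=\omega_N$. By (3), $\nu/\mu\to0$ and $r_\mu/T\asymp N$. The claim is now Lemma 6. ∎

We close this section with a heuristic account of the constant in (3), in the spirit of [5]. It is not used in the proofs. Outside the well the Gross–Pitaevskii equation for a radial function $u(s)/s$ reads
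$$
u''=8\pi a\,\frac{u^3}{s^2}+\mu u .
$$
For $1\ll s\ll r_\mu$ the solution varies slowly in $t=\ln s$, and $d(u^{-2})/dt\approx16\pi a$. Whatever nonzero amplitude the well provides, it is eventually forgotten, and $u^2\approx(16\pi a\ln s)^{-1}$. For $\mu=0$ this tail has infinite mass. For $\mu>0$ it is cut off by the factor $e^{-2\sqrt\mu s}$, which gives
$$
N\approx\frac{2\pi u^2}{\sqrt\mu}\approx\frac1{8a\sqrt\mu\,\ln r_\mu}.
$$
Equations (15) are the many-particle counterpart of this flow.

## 4. Phys'l Applications

The Hamiltonian (1) is a standard model of a static impurity among cold bosonic atoms. The condition that $\lambda$ lie slightly above $\lambda_{cr}$ corresponds to a large positive impurity–atom scattering length. For atoms of mass $m$, (3) becomes
$$
\omega_N\approx\frac{\hbar^2}{2m\,(8aN\ln N)^2}.
$$
By Theorem 3 the distance of an atom from the impurity is asymptotically exponentially distributed, with scale $4aN\ln N$. The impurity–atom interaction does not appear in either formula. In this respect the sequence differs from the Efimov spectrum, whose overall scale depends on short-distance details. The heuristic flow above suggests that the asymptotic regime is approached only logarithmically, so (3) should not be expected to be accurate for small clusters.

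In the language of halo nuclei, Theorem 2 says that repulsive bosons around a nearly resonant static core have no drip line. The argument relies on Bose statistics, through the large occupation of a single orbital on every scale, and it does not apply to neutrons. It shows that the universality of two- and three-particle halos found in [1] has a counterpart for arbitrarily many interacting particles.
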